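\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\la{{\lambda}}
\def\QQ{{\mathbb Q}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\S{{\mathfrak S}}
\def\EE{{\mathcal E}}
\def\lab{{\langle}}
\def\rab{{\rangle}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title[Codimension series]{On the codimension series of PI--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the codimension series of every associative PI--algebra over a
field of characteristic zero is the diagonal of a rational function. In
particular, the codimensions satisfy a linear recurrence with polynomial
coefficients. The same method applies to the values of the cocharacters and to
the codimensions of PI--algebras graded by a finite group.
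\end{abstract}

\maketitle

\section{Introduction}

A fundamental theorem of Regev \cite{R1} states that the codimensions $c_n(A)$
of an associative algebra with a polynomial identity (a PI--algebra) grow at
most exponentially. In characteristic zero much is known about their
asymptotics. Giambruno and Zaicev \cite{GZ} proved that $c_n(A)^{1/n}$ tends to
an integer, and the polynomial factor was studied by Berele and Regev
\cite{BR,B3}.

Much less is known about their exact values. The codimension series
$\sum_n c_n(A)t^n$ is rational for the Grassmann algebra \cite{KR} and
algebraic for the $2\times2$ matrices \cite{P1}. Boumova and Drensky \cite{BD}
obtained further rational and algebraic examples from products of T--ideals.
On the other hand, Beckner and Regev \cite{BeR} showed that the series is not
algebraic for the matrices of odd size at least $3$. This leaves the question
of whether it is always \emph{holonomic}, that is, whether the codimensions
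always satisfy a linear recurrence with polynomial coefficients. We have not
found an answer to this question in the literature, and we answer it here in the
affirmative.

The closest earlier work starts from Belov's theorem \cite{Bel} on the
rationality of the Hilbert series of relatively free algebras. Berele
\cite{B2} used it to show that, under a Capelli identity, the multiplicities in
the cocharacters have a rational generating function. Procesi
(\cite{P2}, Theorem 3.31 and Remark 3.32) pointed out that this function in
principle determines the codimensions, and for such algebras our theorem can be
extracted from these results. Without a Capelli identity, no Hilbert series in
finitely many ordinary variables detects all the irreducible constituents.
For the asymptotic problem Berele \cite{B3} overcame this difficulty with hook
Schur functions, and we also use the supersymmetric Hilbert series.

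We first obtain an exact formula for the scalar product of two symmetric series
in terms of their supersymmetric specializations. We then combine it with two
known theorems, recalled below, to show that the codimension series is the
diagonal of a rational function. The last section writes down this rational
function. The structure theory of PI--algebras enters only through the quoted
theorems, and we obtain no bound for the order of the recurrence.

We end the introduction by fixing notation. Throughout, $K$ is a field of
characteristic zero, and algebras are associative $K$--algebras, with or without
unit. Let $P_n(A)$ be the space of multilinear polynomials in $n$ noncommuting
variables modulo the identities of $A$. The symmetric group $\S_n$ acts on it by
permuting the variables. Its character $\chi_n(A)=\sum_\la m_\la\chi^\la$ is the
\emph{cocharacter}, and its dimension is $c_n(A)$. We set $c_0(A)=m_\emptyset=1$.

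We use the notation of Macdonald \cite{M} for the symmetric functions $s_\la$,
$h_\la$, $e_\la$, $p_\la$ over $\QQ$, for their scalar product, and for the
series $H(x)=\sum h_nx^n$ and $E(y)=\sum e_ny^n$. A \emph{symmetric series} is a
formal sum $F=\sum_{n\geq0}F_n$, where $F_n$ is a homogeneous symmetric function
of degree $n$. The \emph{Frobenius series} of $A$ is
\[ F_A=\sum_\la m_\la s_\la . \]
The \emph{rank} of a partition is the number of cells on its main diagonal. A
symmetric series has \emph{rank at most $d$} if its Schur expansion involves
only partitions of rank at most $d$.

A series $U\in\QQ[[z_1,\ldots,z_N]]$ is \emph{rational} if $QU=P$ for some
polynomials $P$ and $Q\neq0$. One can then choose $Q$ with $Q(0)\neq0$, because
the power series ring is faithfully flat over the localization of the polynomial
ring at the origin. We write $[z^\alpha]U$ for a coefficient of $U$, and
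\[ \Diag U=\sum_{n\geq0}\big([z_1^n\cdots z_N^n]U\big)\,t^n . \]
A series in $t$ will be called a \emph{diagonal} if it equals $\Diag U$ for some
rational $U$. Replacing $z_1$ with $z_1z_{N+1}$ adds a variable without changing
$\Diag U$, so the diagonals form a $\QQ$--vector space. They are also stable
under multiplication by $t$, since $t\Diag U=\Diag(z_1\cdots z_NU)$.

The two results on PI--algebras on which we rely are the following.

\begin{prop}[Amitsur and Regev, \cite{AR}]\label{hook}
For every PI--algebra $A$ there is an integer $d$ such that $F_A$ has rank at
most $d$.
\end{prop}

\begin{prop}[Aljadeff and Kanel-Belov, \cite{AK}]\label{rational}
Let $B$ be a PI--algebra graded by a finite group, and assign a degree in this
group to each of the variables $z_1,\ldots,z_N$. Then the quotient of
$K\lab z_1,\ldots,z_N\rab$ by the graded identities of $B$ has a rational
multivariate Hilbert series, the multigrading being by the degree in each $z_i$.
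\end{prop}

\section{The scalar product of two symmetric series}

In this section we show that scalar products of suitable symmetric series have
a diagonal as generating function. The starting observation is that the
Giambelli formula reduces everything to products of Schur functions of hook
shape, and these products have a simple generating function.

Let $x=(x_1,\ldots,x_k)$ and $y=(y_1,\ldots,y_k)$. We denote by $F(x/y)$ the
image of a symmetric series $F$ under the ring homomorphism
\[ p_r\longmapsto \pi_r=\sum_{i=1}^k\big(x_i^r+(-1)^{r-1}y_i^r\big). \]
Since $\prod_iH(x_i)E(y_i)=\exp\sum_{r\geq 1}p_r\pi_r/r$, we have
\begin{equation}\label{special}
F(x/y)=\Big\lab F,\ \prod_{i=1}^kH(x_i)E(y_i)\Big\rab
=\sum_{\alpha,\beta\in\NN^k}\lab F,h_\alpha e_\beta\rab\,x^\alpha y^\beta .
\end{equation}
We say that $F$ is \emph{rational} if $F(x/y)$ is rational for every $k$. The
rational symmetric series form a ring. For $S\subseteq[k]=\{1,\ldots,k\}$, we
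write $F(x_S/y_S)$ for the specialization that uses only the variables with
index in $S$. For $S=\emptyset$ this is the constant $F_0$.

For integers $u,v\geq0$, let $s_{(u|v)}$ be the Schur function of the hook
$(u+1,1^v)$. For $a,b\in\NN^k$ we introduce the notations
\[ \Pi_{a,b}=\prod_{i=1}^ks_{(a_i|b_i)},\qquad
D_{a,b}=\det\big(s_{(a_i|b_j)}\big)_{1\leq i,j\leq k}. \]
Both have degree $|a|+|b|+k$, and both are equal to $1$ when $k=0$. To a
symmetric series $F$ we attach the power series
\[ N_k(F)=\sum_{a,b\in\NN^k}\lab F,\Pi_{a,b}\rab\,x^ay^b,\qquad
M_k(F)=\sum_{a,b\in\NN^k}\lab F,D_{a,b}\rab\,x^ay^b . \]

\begin{lem}[The series $N_k$ and $M_k$]\label{NM}
\begin{align*}
N_k(F)&=\frac{1}{\prod_{i=1}^k(x_i+y_i)}
\sum_{S\subseteq[k]}(-1)^{k-|S|}F(x_S/y_S),\\
M_k(F)&=\sum_{\sigma\in\S_k}\sgn(\sigma)\,
N_k(F)(x_1,\ldots,x_k;\,y_{\sigma(1)},\ldots,y_{\sigma(k)}).
\end{align*}
In particular, both series are rational if $F$ is rational.
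\end{lem}

\begin{proof}
For $u,v\geq1$ the Pieri rule gives $h_ue_v=s_{(u|v-1)}+s_{(u-1|v)}$. Moreover
$h_u=s_{(u-1|0)}$ and $e_v=s_{(0|v-1)}$. Together these identities say that
\[ H(x_i)E(y_i)-1=(x_i+y_i)\sum_{u,v\geq0}s_{(u|v)}\,x_i^uy_i^v . \]
Taking the product over $i$, we get
\[ \sum_{S\subseteq[k]}(-1)^{k-|S|}\prod_{i\in S}H(x_i)E(y_i)
=\prod_{i=1}^k(x_i+y_i)\sum_{a,b\in\NN^k}\Pi_{a,b}\,x^ay^b . \]
The first formula follows by taking the scalar product with $F$ and using
\eqref{special}.

Write $b\sigma=(b_{\sigma(1)},\ldots,b_{\sigma(k)})$. The coefficient of
$x^ay^b$ in the series $N_k(F)(x;y_{\sigma(1)},\ldots,y_{\sigma(k)})$ is
$\lab F,\Pi_{a,b\sigma}\rab$. Hence the second formula follows from the expansion
\begin{equation}\label{expand}
D_{a,b}=\sum_{\sigma\in\S_k}\sgn(\sigma)\,\Pi_{a,b\sigma}
\end{equation}
of the determinant.
\end{proof}

The next lemma recovers $F$ from the series $M_k(F)$.

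\begin{lem}[Expansion in products of hooks]\label{inversion}
If $F$ has rank at most $d$, then
\[ F=\sum_{k=0}^d\frac1{k!}\sum_{a,b\in\NN^k}\lab F,D_{a,b}\rab\,\Pi_{a,b}. \]
\end{lem}

\begin{proof}
The partitions of rank $k$ are indexed by their Frobenius coordinates $(a|b)$,
where $a,b\in\NN^k$ are strictly decreasing. For such $a$ and $b$, the Giambelli
formula (\cite{M}, I.3, Example 9) says that $D_{a,b}$ is the Schur function of
the partition $(a|b)$.

The determinant $D_{a,b}$ is alternating in $a$ and in $b$. Therefore
$\lab F,D_{a,b}\rab D_{a,b}$ is symmetric in $a$ and in $b$, and it vanishes when
one of them has a repeated entry. It follows that
\[ \sum_{\la\text{ of rank }k}\lab F,s_\la\rab\,s_\la
=\frac1{k!^2}\sum_{a,b\in\NN^k}\lab F,D_{a,b}\rab\,D_{a,b}. \]
Expand the last factor by \eqref{expand}. Since
$\sgn(\sigma)D_{a,b}=D_{a,b\sigma}$, each of the $k!$ permutations contributes
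the same sum $\sum_{a,b}\lab F,D_{a,b}\rab\Pi_{a,b}$. All these sums are finite in
each degree. We conclude by summing over $k\leq d$.
\end{proof}

For two series $U$, $V$ in the same variables $z_1,\ldots,z_N$, set
\[ U\star V=\sum_{\alpha\in\NN^N}\big([z^\alpha]U\big)\big([z^\alpha]V\big)\,
t^{|\alpha|}. \]

\begin{lem}\label{star}
Let $Z=z_1\cdots z_N$, and let $u$, $v$ be two more variables. Then
\[ U\star V=\Diag\Big(U(uz_1,\ldots,uz_N)\;V(vZ/z_1,\ldots,vZ/z_N)\Big). \]
In particular, $U\star V$ is a diagonal if $U$ and $V$ are rational.
\end{lem}

\begin{proof}
The monomials $z^\alpha$ of $U$ and $z^\beta$ of $V$ contribute to the monomial
$u^{|\alpha|}v^{|\beta|}Z^{|\beta|}z^{\alpha-\beta}$ of the product. This is equal
to $(uvZ)^n$ if and only if $\alpha=\beta$ and $|\alpha|=n$. We have substituted
monomials of positive degree for the variables, which does not change the
constant term of a denominator. So the product is a rational power series
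whenever $U$ and $V$ are.
\end{proof}

\begin{thm}[The generating function of the scalar products]\label{scalar}
Let $F$ and $G$ be symmetric series, with $F$ of rank at most $d$. Then
\[ \sum_{n\geq0}\lab F_n,G_n\rab\,t^n
=\sum_{k=0}^d\frac{t^k}{k!}\,\big(M_k(F)\star N_k(G)\big). \]
If $F$ and $G$ are rational, this series is a diagonal.
\end{thm}

\begin{proof}
Take the component of degree $n$ in Lemma \ref{inversion} and pair it with $G_n$.
We obtain
\[ \lab F_n,G_n\rab=\sum_{k=0}^d\frac1{k!}
\sum_{\substack{a,b\in\NN^k\\ |a|+|b|=n-k}}
\lab F,D_{a,b}\rab\,\lab G,\Pi_{a,b}\rab, \]
which is the stated formula. If $F$ and $G$ are rational, then each of the $d+1$
terms on its right is a diagonal, by Lemmas \ref{NM} and \ref{star}.
\end{proof}

The same argument works for symmetric series in several alphabets, that is, for
formal combinations of the orthonormal elements
$s_{\la^1}\otimes\cdots\otimes s_{\la^r}$. Such a series has rank at most $d$ if
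all the $\la^j$ that occur do. It is rational if it becomes a rational power
series whenever the $r$ alphabets are specialized as above, on disjoint sets of
variables.

\begin{cor}[Several alphabets]\label{several}
Let $F$ and $G$ be rational symmetric series in $r$ alphabets, graded by total
degree, with $F$ of rank at most $d$. Then $\sum_n\lab F_n,G_n\rab t^n$ is a
diagonal.
\end{cor}

\begin{proof}
For $\mathbf k=(k_1,\ldots,k_r)$, define $N_{\mathbf k}$ and $M_{\mathbf k}$ as
before, using the elements $\bigotimes_j\Pi_{a^j,b^j}$ and
$\bigotimes_jD_{a^j,b^j}$ with $a^j,b^j\in\NN^{k_j}$. Lemma \ref{NM}, applied in
each alphabet, shows that $M_{\mathbf k}(F)$ and $N_{\mathbf k}(G)$ are rational.
Lemma \ref{inversion}, applied in each alphabet, gives
\[ \sum_{n\geq0}\lab F_n,G_n\rab\,t^n=\sum_{0\leq k_1,\ldots,k_r\leq d}
\frac{t^{k_1+\cdots+k_r}}{k_1!\cdots k_r!}\,
\big(M_{\mathbf k}(F)\star N_{\mathbf k}(G)\big). \]
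We conclude with Lemma \ref{star}.
\end{proof}

\section{Codimensions and the relatively free superalgebras}

The aim of this section is the following result.

\begin{thm}\label{main}
For every PI--algebra $A$, the series $\sum_{n\geq0}c_n(A)t^n$ is a diagonal.
Consequently there are polynomials $q_0,\ldots,q_\ell\in\ZZ[n]$, with
$q_\ell\neq0$, such that
\[ q_0(n)\,c_n(A)+q_1(n)\,c_{n+1}(A)+\cdots+q_\ell(n)\,c_{n+\ell}(A)=0
\quad\text{for all }n\geq0. \]
\end{thm}

We will deduce it from Theorem \ref{scalar}. The rank of $F_A$ is bounded by
Proposition \ref{hook}, so we need to know that $F_A$ is rational. For this we
use the standard interpretation of $F_A(x/y)$ as a Hilbert series (see Berele
\cite{B1,B3}). We include its proof, as we will need it again for graded
algebras.

Let $\EE=\EE_0\oplus\EE_1$ be the Grassmann algebra on infinitely many
generators. We grade $A\otimes\EE$ by $\ZZ/2$, with components
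$A\otimes\EE_0$ and $A\otimes\EE_1$.

\begin{lem}[The specializations of $F_A$]\label{super}
The series $F_A(x/y)$ is the multivariate Hilbert series of the free algebra on
$k$ even and $k$ odd variables, modulo the graded identities of $A\otimes\EE$.
If $A$ is a PI--algebra, then $F_A$ is rational.
\end{lem}

\begin{proof}
Let $f$ be multilinear in the even variables $z_1,\ldots,z_p$ and the odd
variables $z_{p+1},\ldots,z_{p+q}$, and let $n=p+q$. Define $f^*$ by multiplying
each monomial of $f$ by the sign of the permutation in which the odd variables
appear in it. For $a_i\in A$, and $g_i\in\EE$ of the parity of $z_i$, we have
\[ f(a_1\otimes g_1,\ldots,a_n\otimes g_n)
=f^*(a_1,\ldots,a_n)\otimes g_1\cdots g_n . \]
The $g_i$ can be chosen with nonzero product. Hence $f$ is a graded identity of
$A\otimes\EE$ if and only if $f^*$ is an identity of $A$.

The bijection $f\mapsto f^*$ commutes with $\S_p$, and commutes with $\S_q$ up to
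the sign character. So the multilinear polynomials in these variables, modulo
the graded identities, form the $\S_p\times\S_q$--module
$P_n(A)\otimes(1\boxtimes\sgn)$.

Let $|\alpha|=p$ and $|\beta|=q$. In characteristic zero, linearization
identifies the component of multidegree $(\alpha;\beta)$ of the quotient algebra
with the invariants of the Young subgroup $\S_\alpha\times\S_\beta$ in this
module. By Frobenius reciprocity its dimension is
$\lab F_A,h_\alpha e_\beta\rab$. The first statement now follows from
\eqref{special}.

If $A$ is a PI--algebra, then so is $A\otimes\EE$, by Regev's theorem on tensor
products \cite{R1}. Thus Proposition \ref{rational} applies for every $k$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
Let $G=1/(1-p_1)$. It is rational, since
\[ G(x/y)=\frac1{1-\sum_i(x_i+y_i)}. \]
We have $c_n(A)=\lab F_A,p_1^n\rab=\lab F_A,G_n\rab$. By Proposition \ref{hook}
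and Lemma \ref{super}, the series $F_A$ is rational and of bounded rank. Theorem
\ref{scalar} shows that the codimension series is a diagonal.

By a theorem of Lipshitz \cite{L}, a diagonal satisfies a nonzero linear
differential equation with coefficients in $\QQ[t]$. Comparing coefficients and
clearing denominators gives the recurrence.
\end{proof}

Two known properties of diagonals give further information.

\begin{cor}[Arithmetic of the codimensions]
Let $A$ be a PI--algebra. The sequence $c_n(A)$ is a multiple binomial sum in
the sense of \cite{BLS}. For every prime $p$ and every $j\geq1$, its reduction
modulo $p^j$ is computed by a finite automaton from the digits of $n$ in base
$p$.
\end{cor}

\begin{proof}
Bostan, Lairez and Salvy \cite{BLS} proved that the multiple binomial sums in
one index are exactly the coefficient sequences of diagonals.

For $G=1/(1-p_1)$, the series $M_k(F_A)$ and $N_k(G)$ have integer coefficients.
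By Theorem \ref{scalar} and Lemma \ref{star}, $d!\sum_nc_n(A)t^n$ is the diagonal
of a rational series with integer coefficients. Denef and Lipshitz \cite{DL}
proved that such a diagonal is $p$--automatic modulo every power of $p$. Finally,
the residue of $d!\,c_n(A)$ modulo a large enough power of $p$ determines that of
$c_n(A)$ modulo $p^j$.
\end{proof}

Other choices of $G$ give other invariants of the modules $P_n(A)$.

\begin{cor}[The cocharacters]\label{cochar}
Let $A$ and $B$ be PI--algebras, $\mu$ a partition and $r\geq1$. Each of the
following sequences, indexed by $n$, has a diagonal as generating function:
\begin{enumerate}
\item the value of $\chi_{|\mu|+rn}(A)$ at a permutation of cycle type
$\mu\cup(r^n)$;
\item the dimension of the space of polynomials of degree $r$ in each of $n$
variables, modulo the identities of $A$;
\item the dimension of $\mathrm{Hom}_{\S_n}(P_n(A),P_n(B))$.
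\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{scalar} to $F_A$ and to the rational series
\[ \frac{p_\mu}{1-p_r},\qquad\frac1{1-h_r},\qquad F_B . \]
This proves (3). In the first two cases we obtain a diagonal in which the
required numbers are the coefficients of $t^{m+rn}$, with $m=|\mu|$ or $m=0$.

It remains to observe that if $U$ is rational, then so is
\[ \sum_\alpha\big([z_1^{m+r\alpha_1}\cdots z_N^{m+r\alpha_N}]U\big)z^\alpha . \]
Indeed, in each variable in turn, one subtracts the Taylor terms of degree less
than $m$, divides by $z_i^m$, averages over the $r$-th roots of unity, and
replaces $z_i^r$ with $z_i$. These operations preserve rationality.
\end{proof}

Suppose now that $A$ is graded by a finite group
$\Gamma=\{\gamma_1,\ldots,\gamma_r\}$. Let $P_{n_1,\ldots,n_r}(A)$ be the space of
multilinear polynomials with $n_j$ variables of degree $\gamma_j$, modulo the
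graded identities of $A$. The graded codimensions are
\[ c_n^\Gamma(A)=\sum_{n_1+\cdots+n_r=n}\binom{n}{n_1,\ldots,n_r}
\dim P_{n_1,\ldots,n_r}(A). \]

\begin{thm}[The graded codimensions]
If $A$ is a PI--algebra graded by a finite group $\Gamma$, then
$\sum_nc_n^\Gamma(A)t^n$ is a diagonal.
\end{thm}

\begin{proof}
Let $F$ be the sum of the Frobenius characteristics, in $r$ alphabets, of the
$\S_{n_1}\times\cdots\times\S_{n_r}$--modules $P_{n_1,\ldots,n_r}(A)$.

An ordinary identity is also a graded identity, so $P_{n_1,\ldots,n_r}(A)$ is a
quotient of the restriction of $P_n(A)$. By the Littlewood--Richardson rule, each
partition occurring in $F$ is contained in one occurring in $F_A$. Hence $F$ has
bounded rank.

The map $f\mapsto f^*$ does not affect degrees in $\Gamma$. The proof of Lemma
\ref{super} therefore identifies the specializations of $F$ with the
multivariate Hilbert series attached to the $\Gamma\times\ZZ/2$--graded
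PI--algebra $A\otimes\EE$. By Proposition \ref{rational}, $F$ is rational.

Let $p_1^{(j)}$ be the first power sum in the $j$-th alphabet. The multinomial
theorem gives $c_n^\Gamma(A)=\lab F,(p_1^{(1)}+\cdots+p_1^{(r)})^n\rab$. We
conclude by Corollary \ref{several}, with $G=1/(1-p_1^{(1)}-\cdots-p_1^{(r)})$.
\end{proof}

\section{An explicit formula for the codimensions}

We now make Theorem \ref{main} explicit. Let $F_A$ have rank at most $d$. The
only data needed are the Hilbert series of Lemma \ref{super} for $k\leq d$, and
they are all obtained from the one with $k=d$ by setting variables to zero.
Lemma \ref{NM} computes the rational functions $M_k(F_A)$ from them. It also
gives
\[ W_k:=N_k\Big(\frac1{1-p_1}\Big)=\frac1{\prod_{i=1}^k(x_i+y_i)}
\sum_{S\subseteq[k]}\frac{(-1)^{k-|S|}}{1-\sum_{i\in S}(x_i+y_i)}, \]
which does not depend on $A$.

\begin{thm}[The codimensions from the Hilbert series]\label{explicit}
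We have
\[ \sum_{n\geq0}c_n(A)\,t^n=1+\sum_{k=1}^d\frac{t^k}{k!}\,
\big(M_k(F_A)\star W_k\big), \]
and this is the diagonal of a rational function in $2d+2$ variables.
For $n\geq1$,
\[ c_n(A)=\sum_{k=1}^d\frac{n!}{k!}
\sum_{\substack{a,b\in\NN^k\\ |a|+|b|=n-k}}
\frac{[x^ay^b]\,M_k(F_A)}{\prod_{i=1}^k(a_i+b_i+1)\,a_i!\,b_i!}\,. \]
\end{thm}

\begin{proof}
The first formula is Theorem \ref{scalar}. By Lemma \ref{star}, its $k$-th term
is the diagonal of a rational function in $2k+2$ variables.

Set $n_i=a_i+b_i+1$ and $n=\sum_in_i$. The coefficient
$[x^ay^b]W_k=\lab p_1^n,\Pi_{a,b}\rab$ is the dimension of a module induced from
$\S_{n_1}\times\cdots\times\S_{n_k}$ to $\S_n$. The $i$-th factor has hook shape
and dimension $\binom{a_i+b_i}{a_i}$. Therefore
\[ [x^ay^b]W_k=\binom{n}{n_1,\ldots,n_k}\prod_{i=1}^k\binom{a_i+b_i}{a_i}
=\frac{n!}{\prod_{i=1}^k(a_i+b_i+1)\,a_i!\,b_i!}, \]
and the second formula follows from the first.
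\end{proof}

For example, the Grassmann algebra has $F_\EE=1+\sum_{a,b\geq0}s_{(a|b)}$. Then
$d=1$ and $M_1(F_\EE)=1/((1-x)(1-y))$, and Theorem \ref{explicit} gives
\[ c_n(\EE)=\sum_{a+b=n-1}\frac{(n-1)!}{a!\,b!}=2^{n-1}, \]
in agreement with Krakowski and Regev \cite{KR}.

\end{document}
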